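\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cd}{cd}
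\DeclareMathOperator{\pd}{pd}

\begin{document}
\title{Noetherian graded domains of infinite cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierra found a graded algebra, noetherian on one side only, whose noncommutative projective scheme has infinite cohomological dimension. We construct a graded domain that is noetherian on both sides, has finite Gelfand--Kirillov dimension, and has infinite left and right cohomological dimension. We also show that the left and right cohomological dimensions of a noetherian graded domain can be prescribed independently. Our algebras are not connected, so the question of Stafford and Van den Bergh about connected algebras is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $A=\bigoplus_{n\ge 0}A_n$ a right noetherian graded $\kk$-algebra. Artin and Zhang \cite{AZ} attach to $A$ a noncommutative projective scheme. Its category of quasi-coherent sheaves, $\QGr(A)$, is the quotient of the category $\Gr(A)$ of graded right modules by the torsion modules. Its structure sheaf $\OO$ is the image of $A$, and sheaf cohomology is defined by $H^i(\mathcal M)=\Ext^i_{\QGr(A)}(\OO,\mathcal M)$. The \emph{right cohomological dimension} of $A$ is
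$$
\cd(A)=\sup\{\,i : H^i(\mathcal M)\ne 0\text{ for some }\mathcal M\in\QGr(A)\,\},
$$
and the \emph{left cohomological dimension} is $\cd(A^{\op})$.

For commutative $A$ this number is finite whatever the ring $A_0$ may be, because a \v{C}ech complex on generators of $A_{\ge1}$ computes the cohomology. In the noncommutative theory its finiteness is often imposed as a hypothesis, for example in Serre duality \cite{YZ} and in the existence theorem for balanced dualizing complexes \cite{VdB}. Stafford and Van den Bergh \cite{SV} ask whether it is automatic when $A$ is noetherian and \emph{connected}, meaning that $A_0=\kk$. The closest earlier result that we know of is the following.

\begin{thm}[Sierra \cite{Sierra}]
\label{thm:sierra}
There is a connected graded, right noetherian algebra $A$ with $\cd(A)=\infty$.
\end{thm}

Sierra's algebra is an idealizer in a twisted homogeneous coordinate ring of a singular variety. It is not left noetherian, and this is forced: she proves that such geometric idealizers have finite cohomological dimension whenever they are noetherian on both sides.

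Do the two chain conditions together imply that $\cd(A)$ is finite, as they do for commutative graded rings? We prove that they do not, even in the presence of several other finiteness properties.

\begin{thm}
\label{main}
Let $\kk$ be an uncountable field of characteristic zero, and let $\sigma$ be the automorphism of $\kk(x,y)$ given by $\sigma(x)=x/2$ and $\sigma(y)=y/3$. There is a graded subalgebra $A$ of $\kk(x,y)[t;\sigma]$ with the following properties.
\begin{enumerate}
\item $A$ is a left and right noetherian domain of Gelfand--Kirillov dimension at most $5$, and $A_0$ is a commutative Gorenstein domain of Krull dimension one.
\item For each finitely generated graded right $A$-module $N$ and each $i$, the $A_0$-module $\bigoplus_{n\in\Z}\Ext^i_{\Gr(A)}(A_0,N(n))$ is finitely generated.
\item $H^i(\OO)\neq 0$ for every $i\ge0$.
\end{enumerate}
Properties (2) and (3) also hold for $A^{\op}$. In particular, $\cd(A)=\cd(A^{\op})=\infty$.
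\end{thm}

For connected algebras, property (2) is the condition $\chi$ of \cite{AZ}. The same construction shows that, for noetherian graded domains, neither cohomological dimension constrains the other.

\begin{thm}
\label{thm:pairs}
Let $\kk$ be an uncountable field, and let $a,b\in\{0,1,2,\dots\}\cup\{\infty\}$. There is a left and right noetherian graded domain $A$ over $\kk$, with $A_0$ commutative, such that $\cd(A)=a$ and $\cd(A^{\op})=b$.
\end{thm}

These theorems fall short of answering the question of Stafford and Van den Bergh. Each $A_n$ in our examples is finitely generated over $A_0$ on both sides, but $A_0$ is infinite dimensional over $\kk$. Compared with Theorem~\ref{thm:sierra}, we gain the left noetherian property and property (2), and we lose connectedness.

The proofs combine two known ideas. The first is to pass to an idealizer-like subring, so that the structure sheaf is replaced by an ideal sheaf. This goes back to Stafford--Zhang \cite{SZ} and Rogalski \cite{Rog}, and the use of an ideal of infinite projective dimension is due to Sierra \cite{Sierra}. The second is the construction, due to Nagata \cite{Nagata} and Hochster \cite{Hochster}, of commutative noetherian domains whose singular locus is not closed. An automorphism of such a ring can move the singular points along a single dense orbit. There is then no invariant closed singular locus to obstruct the left noetherian property.

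Section~\ref{sec:rings} constructs the commutative rings that serve as $A_0$. Section~\ref{sec:qgr} defines the graded algebras, proves that they are noetherian, and identifies their projective schemes. Theorems~\ref{main} and~\ref{thm:pairs} are proved in Section~\ref{sec:proof}, where we also explain why excellent rings cannot be used in the idealizer construction.

\begin{notation}
The skew polynomial ring $K[t;\sigma]$ has $\deg(t)=1$ and $tc=\sigma(c)t$ for $c\in K$. Twists of graded modules are indexed by $N(m)_n=N_{m+n}$. A graded module is \emph{torsion} if each of its elements is killed by some $A_{\ge r}$, and $\pi\colon\Gr(A)\to\QGr(A)$ denotes the quotient functor. A \emph{fractional ideal} of a commutative noetherian domain is a nonzero finitely generated submodule of its fraction field. ``Almost all'' means all but finitely many.
\end{notation}

\section{Commutative rings with one orbit of closed points}
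\label{sec:rings}

The degree zero parts of our algebras will be rings of the following kind.

\begin{setup}
\label{setup}
Let $C$ be a commutative noetherian domain over $\kk$ with fraction field $K$, and let $\sigma$ be a $\kk$-automorphism of $C$. Assume that the maximal ideals of $C$ are $\m_n=\sigma^n(\m_0)$ for $n\in\Z$, that these are pairwise distinct, and that each nonzero element of $C$ lies in only finitely many of them.
\end{setup}

\begin{remark}
\label{rem:free}
In Setup~\ref{setup}, a finitely generated $C$-module $M$ becomes free after inverting one nonzero element of $C$. Hence $M_{\m_n}$ is free for almost all $n$. Likewise, a fractional ideal $L$ satisfies $L_{\m_n}=C_{\m_n}$ for almost all $n$.
\end{remark}

We produce examples by intersecting local rings, as in \cite{Nagata,Hochster}.

\begin{lemma}
\label{lem:construct}
Assume $\kk$ is uncountable. Let $(Q,\n)$ be a noetherian local domain over $\kk$ with fraction field $K$, and let $\sigma$ be a $\kk$-automorphism of $K$. Set
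$$
Q_n=\sigma^n(Q),\qquad C=\bigcap_{n\in\Z}Q_n,\qquad \m_n=C\cap\sigma^n(\n).
$$
Suppose that:
\begin{enumerate}
\item each nonzero element of $K$ is a unit in $Q_n$ for almost all $n$;
\item $Q=T_{T\cap\n}$ for some subring $T\subseteq C$;
\item some element of $\n$ is a unit in $Q_n$ for all $n\ne0$.
\end{enumerate}
Then $(C,\sigma)$ is as in Setup~\ref{setup}, and $C_{\m_n}=Q_n$ for all $n$.
\end{lemma}

\begin{proof}
By (2) we have $C_{\m_0}=Q$, and so $C_{\m_n}=Q_n$ for all $n$. By (3) the primes $\m_n$ are pairwise incomparable. By (1) a nonzero element lies in finitely many of them. An element of $C$ that lies in none of them is a unit in every $Q_n$, and hence in $C$.

Let $\fa$ be an ideal of $C$ contained in no $\m_n$. Choose $0\ne f\in\fa$. By prime avoidance, there is $g\in\fa$ outside the finitely many $\m_n$ that contain $f$. No $\m_n$ contains both $f$ and $g$, so for each $n$ there is at most one $c\in\kk$ with $f+cg\in\m_n$. As $\kk$ is uncountable, some $f+cg$ is a unit, and so $\fa=C$. Thus the $\m_n$ are exactly the maximal ideals of $C$.

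Now let $\fa$ be any nonzero ideal, and choose $0\ne f\in\fa$. For each of the finitely many $n$ with $f\in\m_n$, choose finitely many elements of $\fa$ that generate $\fa_{\m_n}$. Together with $f$, these generate $\fa$ locally at every maximal ideal. They therefore generate $\fa$, and so $C$ is noetherian.
\end{proof}

Our first example comes from blowing up the plane at fat points along an orbit that meets each curve in a finite set. Such orbits are familiar from \cite{Rog,KRS}, where they are called critically dense.

\begin{example}
\label{ex:surface}
Let $\kk$ and $\sigma$ be as in Theorem~\ref{main}, and let $K=\kk(x,y)$. Put
$$
u=x-1,\qquad v=y-1,\qquad w=v^2/u^2,\qquad T=\kk[u,v,w]\subseteq K.
$$
The ring $T$ is the hypersurface defined by $v^2=wu^2$, and $(u,v)T$ is a prime ideal with quotient $\kk[w]$. Let $(Q,\n)$ be the localization of $T$ at this prime. We have
\begin{equation}
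\label{eqn:Q}
Q\cong\bigl(\kk(w)[U,V]/(V^2-wU^2)\bigr)_{(U,V)},
\end{equation}
so $Q$ is a one-dimensional Gorenstein domain that is not regular.

We verify the hypotheses of Lemma~\ref{lem:construct}. The ring $Q_n$ dominates the local ring of $\mathbb A^2$ at $p_n=(2^n,3^n)$. Let $f=\sum c_{ij}x^iy^j$ be a nonzero polynomial, and choose a $\mathbb Q$-linear map $\lambda\colon\kk\to\mathbb Q$ that does not kill all the $c_{ij}$. Then
$$
\lambda(f(p_n))=\sum\lambda(c_{ij})\,(2^i3^j)^n.
$$
The numbers $2^i3^j$ are distinct, so one nonzero term dominates this sum as $n\to\infty$, and one dominates as $n\to-\infty$. Hence $f(p_n)\ne0$ for almost all $n$, which gives (1). For $n\neq 0$ we have $u(p_n)=2^n-1\ne0$, so $u$ is a unit in $Q_n$. This gives (3). It also shows that $T\subseteq C$, which gives (2).

The resulting ring $C$ is as in Setup~\ref{setup}, and it is Gorenstein of dimension one.
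\end{example}

\begin{example}[cf.\ \cite{Hochster}]
\label{ex:hochster}
Let $\kk$ be any uncountable field, and fix $d\ge0$. Let $K$ be the rational function field over $\kk$ in variables $z_n,y_{0,n},\dots,y_{d,n}$ for $n\in\Z$, and let $\sigma$ raise the index $n$ by one. Let $T\subseteq K$ be the $\kk$-algebra generated by all $z_n^2$, $z_n^3$ and $y_{i,n}$. Let $Q$ be its localization at the prime $(z_0^2,z_0^3,y_{0,0},\dots,y_{d,0})$. Writing $F$ for the subfield generated by the variables with $n\ne0$, we see that $Q$ is the local ring of
$$
F[z_0^2,z_0^3,y_{0,0},\dots,y_{d,0}]
$$
at the origin. Thus $Q$ is noetherian and not regular, and $y_{0,0},\dots,y_{d,0}$ is a regular sequence in $Q$.

A nonzero element of $K$ that involves no variable of index $n$ is a unit in $Q_n$. This gives conditions (1) and (3) of Lemma~\ref{lem:construct}. Since $\sigma(T)=T$, we have $T\subseteq C$, which gives (2).
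\end{example}

\section{The graded algebras and their projective schemes}
\label{sec:qgr}

Throughout this section we fix the following data.

\begin{setup}
\label{setup2}
Let $(C,\sigma)$ be as in Setup~\ref{setup}. Let $I$ and $J$ be fractional ideals such that $IJ\subseteq C$ and $I_{\m_n}=J_{\m_n}=C_{\m_n}$ for all $n\ne0$. Write $I_n=\sigma^n(I)$ and $J_n=\sigma^n(J)$, and define
$$
A=A(C,\sigma,I,J)=C\oplus\bigoplus_{n\ge1}IJ_n\,t^n\subseteq K[t;\sigma].
$$
\end{setup}

For $m,n\ge1$ we have $A_mA_n=I(J_mI_m)J_{m+n}t^{m+n}\subseteq A_{m+n}$. Hence $A$ is a graded subalgebra of $K[t;\sigma]$, and in particular a domain.

\begin{remark}
\label{rem:op}
The rule $ct^n\mapsto\sigma^{-n}(c)t^n$ defines an anti-isomorphism $K[t;\sigma]\to K[t;\sigma^{-1}]$. It carries $IJ_nt^n$ to $J\sigma^{-n}(I)t^n$, and so
$$
A(C,\sigma,I,J)^{\op}\cong A(C,\sigma^{-1},J,I).
$$
The data on the right again satisfy Setup~\ref{setup2}. It is therefore enough to study right modules.
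\end{remark}

We remove $\sigma$ from the notation by passing to the associated $\Z$-algebra, in the sense of \cite{BP}. Define $C$-submodules of $K$ by
$$
A_{mn}=I_mJ_n\ \text{ for } m<n,\qquad A_{mm}=C,\qquad A_{mn}=0\ \text{ for } m>n.
$$
Let $N\in\Gr(A)$. For $m\le n$, $\nu\in N_m$ and $a\in A_{mn}$, put $\nu*a=\nu\,\sigma^{-m}(a)t^{n-m}\in N_n$. One has $(\nu*a)*b=\nu*(ab)$. In this way a graded right $A$-module is the same as a family of $C$-modules $N_n$ with associative, unital, $C$-bilinear maps $N_m\times A_{mn}\to N_n$. In particular, $\Gr(A)$ is a $C$-linear category.

The projective module $P_m=A(-m)$ corresponds to the family $(A_{mn})_{n\in\Z}$. We have $\Hom(P_n,P_m)=A_{mn}$, and composition is multiplication in $K$.

\subsection{The noetherian property}

A graded submodule of $P_m$ is determined in large degrees by a single fractional ideal.

\begin{lemma}
\label{lem:tails}
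Let $\fa\subseteq P_m$ be a nonzero graded submodule, with components $\fa_n\subseteq A_{mn}$, and let $L=\sum_n\fa_nI_n$. Then $L\subseteq I_m$, and there is an integer $r$ such that
$$
\fa_n=LJ_n=\sum_{l\le r}\fa_lA_{ln}\qquad\text{for all }n\gg0.
$$
\end{lemma}

\begin{proof}
Since $I_nJ_n\subseteq C$, we have $A_{mn}I_n\subseteq I_m$ for all $n$. So $L$ is a nonzero submodule of $I_m$. It is therefore a fractional ideal, and $L=\sum_{l\le r}\fa_lI_l$ for some $r$. For $n>r$ this gives
$$
LJ_n=\sum_{l\le r}\fa_lA_{ln}\subseteq\fa_n.
$$

By Remark~\ref{rem:free}, all large $n$ satisfy $n>\max(m,r)$ and $L_{\m_n}=C_{\m_n}$. For such $n$ we check the reverse inclusion locally. At $\m_l$ with $l\ne n$, both $I_n$ and $J_n$ localize to $C_{\m_l}$. There the inclusion $\fa_nI_n\subseteq L$ becomes $(\fa_n)_{\m_l}\subseteq(LJ_n)_{\m_l}$. At $\m_n$ we have
$$
(\fa_n)_{\m_n}\subseteq(I_mJ_n)_{\m_n}=(J_n)_{\m_n}=(LJ_n)_{\m_n}.
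$$
Hence $\fa_n\subseteq LJ_n$.
\end{proof}

\begin{prop}
\label{prop:noetherian}
The algebra $A$ is left and right noetherian.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tails}, a graded right ideal $\fa\subseteq P_0=A$ is generated by finitely many of its components. Each component is a submodule of a fractional ideal, so it is finitely generated over $C$. Thus every graded right ideal is finitely generated. Since $A$ is nonnegatively graded, passing to leading terms shows that every right ideal is finitely generated. The left noetherian property follows from Remark~\ref{rem:op}.
\end{proof}

\subsection{The category of sheaves}

An element $a\in A_{mn}=\Hom(P_n,P_m)$ defines a map $I_n\to I_m$ by multiplication. So $P_m\mapsto I_m$ is an additive functor on the full subcategory of $\Gr(A)$ formed by the $P_m$. These are finitely generated projective generators. The functor therefore extends, uniquely up to isomorphism, to a colimit-preserving functor
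$$
G\colon\Gr(A)\to\Mod(C).
$$
Its right adjoint $\Gamma$ is given by $\Gamma(M)_n=\Hom_C(I_n,M)$.

\begin{thm}[cf.\ \cite{Rog,Sierra}]
\label{thm:equivalence}
The functor $G$ is exact and induces an equivalence $\QGr(A)\simeq\Mod(C)$. Consequently,
\begin{equation}
\label{eqn:cohomology}
H^i(\pi N(n))\cong\Ext^i_C(I_n,G(N))
\end{equation}
for all $N\in\Gr(A)$, $n\in\Z$ and $i\ge0$. Moreover,
$$
\cd(A)=\pd_CI\qquad\text{and}\qquad\cd(A^{\op})=\pd_CJ.
$$
\end{thm}

\begin{proof}
We first compute the localizations of $G$. Fix $l\in\Z$. If $l<m\le n$, then $(A_{mn})_{\m_l}=C_{\m_l}$, and the element $1$ of this module gives a map $(N_m)_{\m_l}\to(N_n)_{\m_l}$. These maps form a direct system. Set
$$
G_l(N)=\varinjlim_{n>l}\,(N_n)_{\m_l}.
$$
The functor $G_l$ is exact and preserves colimits. For $n>\max(l,m)$ we have $(A_{mn})_{\m_l}=(I_m)_{\m_l}$, so $G_l(P_m)=(I_m)_{\m_l}$. A morphism $a\colon P_n\to P_m$ induces multiplication by $a$. Thus $G_l$ and $G(-)_{\m_l}$ agree on the projective generators, and hence
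\begin{equation}
\label{eqn:stalk}
G(N)_{\m_l}\cong G_l(N)
\end{equation}
naturally in $N$. As the $\m_l$ are all the maximal ideals of $C$, the functor $G$ is exact.

Next we show that the kernel of $G$ consists of the torsion modules. By \eqref{eqn:stalk}, $G$ kills torsion modules. Conversely, suppose $G(N)=0$, and let $\nu\in N_m$. The submodule generated by $\nu$ has the form $P_m/\fa$, and $G(P_m/\fa)=0$ by exactness. So $G(\fa)\to I_m$ is surjective, and in particular $\fa\neq0$. Covering $\fa$ by copies of the $P_n$ shows that the image of this map is $\sum_n\fa_nI_n$. Lemma~\ref{lem:tails} now gives $\fa_n=I_mJ_n=A_{mn}$ for $n\gg0$. Hence $\nu$ is killed by some $A_{\ge r}$.

Finally we show that the counit $G\Gamma(M)\to M$ is an isomorphism. For $n>l$, the module $I_n$ is finitely presented and $(I_n)_{\m_l}=C_{\m_l}$. Evaluation at $1$ therefore identifies $\Hom_C(I_n,M)_{\m_l}$ with $M_{\m_l}$. Under \eqref{eqn:stalk}, the localization of the counit at $\m_l$ is the colimit of these isomorphisms.

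We have shown that $G$ is exact and has a fully faithful right adjoint. By \cite[Ch.~III, \S2]{Gabriel}, such a functor induces an equivalence from the quotient by its kernel. This equivalence sends $\OO(-n)=\pi P_n$ to $I_n$, which proves \eqref{eqn:cohomology} and the formula for $\cd(A)$. The formula for $\cd(A^{\op})$ follows from Remark~\ref{rem:op}.
\end{proof}

\subsection{Finiteness of Ext}

The next result gives a criterion for property (2) of Theorem~\ref{main}.

\begin{prop}
\label{prop:chi}
Suppose that $J=\{f\in K: fI\subseteq C\}$ and that $\Ext^i_C(I,C)=0$ for all $i>0$. Let $N\in\Gr(A)$ be finitely generated.
\begin{enumerate}
\item For almost all $n$, we have $H^i(\pi N(n))=0$ for all $i>0$.
\item For each $i$, the $A_0$-module $\bigoplus_n\Ext^i_{\Gr(A)}(A_0,N(n))$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a finitely generated $C$-module. The module $I_n$ is free at every maximal ideal other than $\m_n$, and $M_{\m_n}$ is free for almost all $n$ by Remark~\ref{rem:free}. Since $\Ext^{>0}_C(I_n,C)=0$, localizing gives
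\begin{equation}
\label{eqn:vanishing}
\Ext^{>0}_C(I_n,M)=0\qquad\text{for almost all }n.
\end{equation}
The module $G(N)$ is finitely generated, so (1) follows from \eqref{eqn:cohomology}.

We claim that the unit $N\to\Gamma G(N)$ is bijective in large degrees. For $N=P_m$ and $n>m$, its degree $n$ part is the natural map $I_mJ_n\to\Hom_C(I_n,I_m)$. This is bijective at $\m_n$ by the hypothesis on $J$. It is bijective at the other maximal ideals because $I_n$ and $J_n$ localize to the unit ideal there. For general $N$, choose a presentation $F_1\to F_0\to N\to0$ by finite sums of the $P_m$. By \eqref{eqn:vanishing}, the sequence $G(F_1)\to G(F_0)\to G(N)\to0$ remains exact under $\Hom_C(I_n,-)$ for $n\gg0$. The claim follows.

Choose an injective resolution $G(N)\to E^\bullet$, and let $Z$ be the cone of $N\to\Gamma(E^\bullet)$. By the claim and \eqref{eqn:vanishing}, there is an integer $n_0$ such that $Z$ is exact in all internal degrees $\ge n_0$. The module $A_0(-n)$ has a resolution by sums of the $P_l$ with $l\ge n$. Hence
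$$
\mathbf R\!\Hom(A_0(-n),Z)=0\qquad\text{for }n\ge n_0.
$$
Since $G$ is exact, each $\Gamma(E^j)$ is injective. Since $G(A_0(-n))=0$, adjunction gives $\Hom(A_0(-n),\Gamma(E^j))=0$. We conclude that $\Ext^i_{\Gr(A)}(A_0(-n),N)=0$ for all $i$ and all $n\ge n_0$.

Now fix $i$. By Proposition~\ref{prop:noetherian}, $A_0$ has a resolution by finitely generated graded free modules. The module $N$ vanishes in very negative degrees, and its components are finitely generated over $C$. So $\Ext^i_{\Gr(A)}(A_0(-n),N)$ vanishes for $n\ll0$ and is finitely generated over $C$ for every $n$. The action of $C$ here is through the endomorphisms of $A_0(-n)$, so it is the $A_0$-action up to a power of $\sigma$. This proves (2).
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{thm:pairs}}
\label{sec:proof}

By Theorem~\ref{thm:equivalence}, it remains to choose suitable fractional ideals in the rings of Section~\ref{sec:rings}.

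\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of Example~\ref{ex:surface} and write $\kappa=Q/\n$. Set
$$
I=\m_0,\qquad J=u^{-1}\m_0.
$$
Both localize to the unit ideal at $\m_n$ for $n\ne0$. We have $\n=(u,v)$ and $v^2=wu^2$, so $\n^2=u\n$. It follows that $IJ=\m_0\subseteq C$. Thus Setup~\ref{setup2} applies, and we let $A=A(C,\sigma,I,J)$.

We begin with (1). By Proposition~\ref{prop:noetherian} and Example~\ref{ex:surface}, only the bound on growth needs proof. Every finitely generated subalgebra of $K[t;\sigma]$ lies in one generated by $t$ and a space
$$
W=h^{-1}\kk[x,y]_{\le e},
$$
where $h$ is a nonzero polynomial of degree at most $e$. A word of length at most $n$ in $t$ and elements of $W$ equals $ft^m$, where $m\le n$ and $f$ is a product of at most $n$ elements of $\bigcup_{i=0}^n\sigma^i(W)$. Since $\sigma$ preserves degrees of polynomials,
$$
f\cdot\prod_{i=0}^n\sigma^i(h)^n
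$$
is a polynomial of degree at most $en(n+2)$. These words therefore span a space of dimension $O(n^5)$, as required.

For (2), we check the hypotheses of Proposition~\ref{prop:chi}. They are local and hold trivially away from $\m_0$. The ring $Q$ is Gorenstein of dimension one, so
\begin{equation}
\label{eqn:gor}
\Ext^i_Q(\n,Q)\cong\Ext^{i+1}_Q(\kappa,Q)=0\qquad\text{for }i>0.
\end{equation}
For the same reason, $(Q:_K\n)/Q\cong\Ext^1_Q(\kappa,Q)$ has length one. We have
$$
Q\subsetneq u^{-1}\n\subseteq(Q:_K\n),
$$
where the first inclusion is strict because $\n$ is not principal. Hence $(Q:_K\n)=u^{-1}\n$, and Proposition~\ref{prop:chi} applies to $A$. It also follows that $(Q:_Ku^{-1}\n)=\n$. Since $J\cong I$, the proposition applies to $A^{\op}\cong A(C,\sigma^{-1},J,I)$ as well.

Finally we prove (3). For both $A$ and $A^{\op}$, formula \eqref{eqn:cohomology} gives $H^i(\OO)\cong\Ext^i_C(\m_0,\m_0)$. The localization of this module at $\m_0$ is $\Ext^i_Q(\n,\n)$, which is nonzero for $i=0$. Apply $\Hom_Q(\n,-)$ to the sequence
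$$
0\to\n\to Q\to\kappa\to0.
$$
Every map $\n\to Q$ is multiplication by an element of $u^{-1}\n$, and so has image in $\n$. Thus $\Hom_Q(\n,Q)\to\Hom_Q(\n,\kappa)$ is zero. Together with \eqref{eqn:gor}, this yields
$$
\Ext^{i+1}_Q(\n,\n)\cong\Ext^i_Q(\n,\kappa)\qquad\text{for all }i\ge0.
$$
By \eqref{eqn:Q} the ring $Q$ is not regular, so the minimal free resolution of $\n$ is infinite. The right-hand side is therefore nonzero for every $i\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $C$ as in Example~\ref{ex:hochster}, with $d$ at least as large as each finite member of $\{a,b\}$. Put
$$
I^{(e)}=(y_{0,0},\dots,y_{e,0})C\quad\text{for }0\le e\le d,\qquad I^{(\infty)}=\m_0.
$$
Each of these ideals contains $y_{0,0}$, so it localizes to the unit ideal at $\m_n$ for $n\ne0$. Its projective dimension can thus be computed over $Q$. There $I^{(e)}$ is generated by a regular sequence of length $e+1$ when $e$ is finite, and so it has projective dimension $e$. Since $Q$ is not regular, $I^{(\infty)}$ has infinite projective dimension. By Proposition~\ref{prop:noetherian} and Theorem~\ref{thm:equivalence}, the algebra $A(C,\sigma,I^{(a)},I^{(b)})$ has the required properties.
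\end{proof}

\begin{remark}
By Proposition~\ref{prop:chi}(1), the algebra in Theorem~\ref{main} satisfies Serre vanishing uniformly in the cohomological degree. In fact, the proof of \eqref{eqn:vanishing} shows that $H^i(\OO(n))=0$ for all $i>0$ and all $n\ne0$. So $\OO$ has cohomology in every degree, while none of its nontrivial twists has any higher cohomology.
\end{remark}

We end with a limitation of the method. When $J=C$, our algebra is $C\oplus\bigoplus_{n\ge1}It^n$, and this ring makes sense for any ideal $I$ in any commutative ring with an automorphism. The following affine version of Sierra's argument shows that, over an excellent ring, it cannot be left noetherian when $I$ has infinite projective dimension.

\begin{prop}[cf.\ \cite{Sierra}]
\label{prop:excellent}
Let $C$ be an excellent commutative ring, $\sigma$ an automorphism of $C$, and $I$ an ideal. If the subring $C\oplus\bigoplus_{n\ge1}It^n$ of $C[t;\sigma]$ is left noetherian, then $\pd_CI<\infty$.
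\end{prop}

\begin{proof}
Let $\fb$ be an ideal of $C$. Then $\bigoplus_{n\ge1}(I\cap\sigma^n\fb)t^n$ is a left ideal. Left multiplication by elements of positive degree carries it into $\bigoplus_nI\sigma^n(\fb)t^n$. As it is finitely generated, we get $I\cap\sigma^n\fb=I\sigma^n(\fb)$ for $n\gg0$. Equivalently,
$$
\Tor_1^C(C/\sigma^{-n}I,\,C/\fb)=0\qquad\text{for }n\gg0.
$$
Filtering by cyclic modules and passing to syzygies, we find that $\Tor^C_j(C/\sigma^{-n}I,M)=0$ for $n\gg0$, for each fixed $j\ge1$ and each finitely generated $M$. If $\sigma(\fb)=\fb$, we may take $M=C/\fb$ and apply $\sigma^n$ to obtain
\begin{equation}
\label{eqn:tor}
\Tor^C_j(C/I,C/\fb)=0\qquad\text{for all }j\ge1.
\end{equation}

Let $\fb_0$ be the nilradical of $C$. Let $\fb_{i+1}$ be the radical ideal defining the singular locus of $C/\fb_i$, which is closed because $C$ is excellent. These ideals are $\sigma$-invariant. A reduced ring is regular at its minimal primes, so they increase strictly until they reach $C$. Hence each prime $\p$ of $C$ contains some $\fb=\fb_i$ for which $(C/\fb)_\p$ is regular. By \eqref{eqn:tor},
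$$
\Tor^C_j(C/I,\kappa(\p))\cong\Tor^{C/\fb}_j(C/(I+\fb),\kappa(\p)),
$$
and this vanishes for $j\gg0$. Thus $I_\p$ has finite projective dimension for every $\p$. The sets $\{\p:\pd I_\p\le r\}$ are open and cover the quasi-compact space $\operatorname{Spec}C$, so $\pd_CI<\infty$.
\end{proof}

\end{document}
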